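\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition-theorem}[theorem]{\bf Theorem-Definition}

\newcommand{\h}{\operatorname{ht}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}

\title[The combinatorial quantum product on $G/B$]{A short construction of
the combinatorial quantum cohomology ring of $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mare's theorem that Peterson's operators define a
commutative, associative, graded Frobenius product on the cohomology of
$G/B$ with quantum parameters adjoined. The main point is that these
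operators commute. We identify the terms of a commutator with the sign
changes of certain cyclic sequences of numbers. The terms cancel because
such a sequence passes from positive to negative as often as from negative
to positive. The argument is the same for all root systems. We also obtain
the presentation of the ring by Toda integrals from a direct commutator
calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex Lie group with Borel subgroup
$B$, Weyl group $W$ and root system $\Phi\subset\ft^*$, where $\ft$ is a real
vector space with a $W$-invariant inner product $\langle\ ,\ \rangle$. We write
$\Phi^+$ for the positive roots, $\alpha_1,\ldots,\alpha_l$ for the simple
roots, and $\lambda_1,\ldots,\lambda_l$ for the fundamental weights. A root
$\alpha$ has a coroot $\alpha^\vee\in\ft$ and a reflection $s_\alpha\in W$.
The length function of $W$ is $\ell$, and its longest element is $w_0$.

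Put $S=\bR[\lambda_1,\ldots,\lambda_l]$, and let $I_W$ be the ideal generated
by the fundamental homogeneous invariants $u_1,\ldots,u_l\in S^W$. Borel's
theorem \cite{Bo} identifies $H^*(G/B;\bR)$ with
$$\cH=S/I_W .$$
The class of a polynomial $f$ is denoted by $[f]$. The divided differences
$\Delta_i f=(f-s_{\alpha_i}f)/\alpha_i$, composed along a reduced word for
$w\in W$, give an $S^W$-linear operator $\Delta_w$ on $S$ which lowers the
degree of a polynomial by $\ell(w)$. We will use the following classical
facts (see \cite{Be-Ge-Ge}, \cite[Ch.~IV]{Hi} and \cite[\S\S1.6, 1.7, 5.7]{Hu}).
\begin{itemize}
\item[(a)] The number of positive roots made negative by $w$ is $\ell(w)$.
For $\beta\in\Phi^+$ we have $\ell(ws_\beta)<\ell(w)$ if and only if
$w\beta<0$.
\item[(b)] The product $\Delta_v\Delta_w$ is $\Delta_{vw}$ if
$\ell(vw)=\ell(v)+\ell(w)$, and is $0$ otherwise.
\item[(c)] If $\mu\in\ft^*$ acts on $S$ by multiplication, then
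\begin{equation}\label{leibniz}
\Delta_w\,\mu=(w\mu)\,\Delta_w+
\sum_{\beta\in\Phi^+,\ \ell(ws_\beta)=\ell(w)-1}\mu(\beta^\vee)\,\Delta_{ws_\beta}.
\end{equation}
(This is the Leibniz rule for the $\Delta_i$, applied along a reduced word.)
\item[(d)] The Schubert classes are $\sigma_w=[c_w]$, where
$c_w=\Delta_{w^{-1}w_0}\bigl(|W|^{-1}\prod_{\alpha\in\Phi^+}\alpha\bigr)$.
The Poincar\'e pairing $([f],[g])$ is the constant term of $\Delta_{w_0}(fg)$,
and $(\sigma_u,\sigma_v)=\delta_{u,w_0v}$.
\end{itemize}

Now adjoin variables $q_1,\ldots,q_l$ to get $S[q]$, $I_W[q]$ and $\cH[q]$,
and extend the operators and the pairing over $\bR[q]$. For
$d=\sum d_i\alpha_i^\vee$ set $\h(d)=\sum d_i$ and $q^d=\prod q_i^{d_i}$. The
following inequality is well known (see \cite{Br-Fo-Po}, \cite{Ma1}); we
include the usual short proof in section 3.

\begin{lemma}\label{inequality}
Every $\alpha\in\Phi^+$ satisfies $\ell(s_\alpha)\le 2\h(\alpha^\vee)-1$.
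\end{lemma}

Let $\tilde\Phi^+$ consist of the positive roots for which equality holds.
Peterson's operators \cite{Pe} on $S[q]$ are
\begin{equation}\label{Lambda}
\Lambda_i=\lambda_i+\sum_{\alpha\in\tilde\Phi^+}\lambda_i(\alpha^\vee)\,
q^{\alpha^\vee}\Delta_{s_\alpha},\qquad 1\le i\le l .
\end{equation}
The whole construction depends on the next statement.

\begin{lemma}\label{commute}
We have $\Lambda_i\Lambda_j=\Lambda_j\Lambda_i$ on $S[q]$ for all $i,j$.
\end{lemma}

It allows us to substitute $\Lambda_i$ for $\lambda_i$ in any $f\in S[q]$.
Call the resulting operator $\widehat f$, and define an $\bR[q]$-linear map
$$\psi:S[q]\to S[q],\qquad \psi(f)=\widehat f\,(1).$$

\begin{lemma}\label{psi}
The map $\psi$ is bijective. If $m\ge1$ and $f$ has degree at most $m$ in
$\lambda_1,\ldots,\lambda_l$, then
$\psi^{-1}(f)=\sum_{k=1}^m(-1)^{k-1}\binom mk\psi^{k-1}(f)$.
\end{lemma}

Our purpose is to give a simple proof of the main theorem of Mare's paper
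\cite{Ma3}, which reads as follows.

\begin{definition-theorem}\label{main}
The formula
\begin{equation}\label{star}
[f]\star[g]=[\psi(\psi^{-1}(f)\,\psi^{-1}(g))],\qquad f,g\in S[q],
\end{equation}
gives a well-defined, commutative, associative, $\bR[q]$-bilinear product on
$\cH[q]$, the {\rm combinatorial quantum product}. Moreover:
\begin{itemize}
\item $\star$ is graded, for $\deg\lambda_i=2$ and $\deg q_i=4$;
\item (Frobenius property) $(x\star y,z)=(x,y\star z)$ for all $x,y,z\in\cH[q]$.
\end{itemize}
\end{definition-theorem}

The same paper describes this ring by generators and relations, as in Kim's
theorem \cite{Kim}. We will prove this description too. Put
$g_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$ and consider the Toda
Hamiltonian
$$E=\sum_{i,j}g_{ij}r_ir_j+\sum_i e^{2t_i}$$
on $(\bR^{2l},\sum dr_i\wedge dt_i)$. For each $k$ it has a unique integral of
motion $F_k(\{r_i\},\{e^{2t_i}\})$ such that $F_k$ is a polynomial and
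$F_k(\{\lambda_i\},0)=u_k$. This is known from \cite{Go-Wa}, and will also
come out of our proof.

\begin{theorem}\label{toda}
Let $I_W^q\subset S[q]$ be the ideal generated by the polynomials
$F_k(\{\lambda_i\},\{-g_{ii}q_i\})$, $1\le k\le l$. Then
$[f]\mapsto\psi^{-1}(f)\bmod I_W^q$ is an isomorphism of $\bR[q]$-algebras
$$(\cH[q],\star)\longrightarrow S[q]/I_W^q .$$
\end{theorem}

Together with Lemma \ref{psi}, this gives the quantum Giambelli formula of
\cite{Ma1}, \cite{Ma3}.

\begin{corollary}\label{giambelli}
If $m=\ell(w)\ge1$, the image of $\sigma_w$ in $S[q]/I_W^q$ is represented by
$\psi^{-1}(c_w)=\sum_{k=1}^m(-1)^{k-1}\binom mk\psi^{k-1}(c_w)$.
\end{corollary}

{\bf Remarks.} 1. Lemma \ref{commute} was stated by Peterson \cite{Pe}, and
proved for $SL_n(\bC)$ by Fomin, Gelfand and Postnikov \cite{Fo-Ge-Po}. One can
deduce it from the associativity of the geometric quantum product and the
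quantum Chevalley formula \cite{Fu-Wo}; see \cite{Ma1}, and \cite{La-Sh} for
a similar deduction. It also follows from the flatness of Cherednik's affine
Knizhnik--Zamolodchikov connection, by the limit procedure of Braverman,
Maulik and Okounkov \cite[\S7]{Br-Ma-Ok}. Both routes start from a substantial
theorem.

The direct proof in \cite[\S3]{Ma3} first describes $\tilde\Phi^+$
recursively. It then proves two more lemmas on $\tilde\Phi^+$ by induction,
treating $G_2$ separately in one of them, and finally matches the terms of the
commutator by a bijection, with two cases in each direction. That bijection is
reused in \cite{Ki-Ma2}, and an affine version of the argument is given in
\cite{Ma-Mi}. Kirillov and Maeno \cite[\S\S4, 6, 7]{Ki-Ma1} approach the
operators on $\cH[q]$ through an algebra with cyclic relations attached to the
rank two subsystems. They check these relations by examining the various kinds
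of two-step paths in the quantum Bruhat graph of \cite{Br-Fo-Po}.

2. The papers \cite{Ma3} and \cite{Ki-Ma1} are the closest to ours. We expand
the commutator as in \cite{Ma3}. Collecting the factorizations of a given
rotation into two reflections is an idea of Dunkl \cite{Du}; it also underlies
the cyclic relations of \cite{Ki-Ma1}, and we run through these factorizations
by the classical Hurwitz move. What we add is the observation that the terms
of the commutator are exactly the sign changes of a linear function along the
cycles of this move (Lemma \ref{signs}). No bijection has to be constructed,
no root lengths are compared, and nothing about $\tilde\Phi^+$ is needed
beyond its definition and Lemma \ref{inequality}.

3. The map $\psi$ goes back to \cite{Fo-Ge-Po}, and the formal steps leading
from Lemma \ref{commute} to Theorem \ref{main} are essentially those of
\cite{Ma1}, \cite{Ma3}. Theorem \ref{toda} is deduced in \cite{Ma3} from
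\cite{Ma2}, which uses the quantum Toda lattice and formal solutions of the
quantum differential equations. We need neither. From \cite{Kim} and
\cite{Ma2} we keep the idea that the quadratic relation controls all the
others, and the uniqueness argument by lowest terms.

\section{Construction and presentation of the ring $(\cH[q],\star)$}

Here we assume Lemma \ref{commute}, whose proof in section 3 is independent
of this section. Note that $f\mapsto\widehat f$ is a ring homomorphism and
that each $\widehat f$ is $S^W[q]$-linear.

\medskip
\noindent{\it Proof of Lemma \ref{psi}.} The operator $\Lambda_i-\lambda_i$
lowers the degree in $\lambda_1,\ldots,\lambda_l$. Hence so does $I-\psi$, and
it annihilates the polynomials of degree at most $1$. For $f$ as in the
statement we get $(I-\psi)^mf=0$. Thus $\psi$ is invertible and
$\psi^{-1}(f)=\sum_{k=0}^{m-1}(I-\psi)^kf$, which expands to the stated
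formula. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{main}.} Let $u\in S^W$ and
$F=\psi^{-1}(u)$. For every $f\in S[q]$ we have
\begin{equation}\label{central}
\widehat F(\psi(f))=\psi(Ff)=\widehat f\,(u)=u\,\psi(f).
\end{equation}
Since $\psi$ is onto, it follows that $\psi$ maps the ideal
$$J=(\psi^{-1}(u_1),\ldots,\psi^{-1}(u_l))\subset S[q]$$
onto $I_W[q]$. So $\psi$ induces an $\bR[q]$-linear bijection
$S[q]/J\to\cH[q]$, and (\ref{star}) is the product of $S[q]/J$ carried over by
this bijection. Therefore $\star$ is well defined, commutative, associative
and $\bR[q]$-bilinear.

For $\alpha\in\tilde\Phi^+$ the operator $q^{\alpha^\vee}\Delta_{s_\alpha}$ has
degree $4\h(\alpha^\vee)-2\ell(s_\alpha)=2$. Hence each $\Lambda_i$ has degree
$2$, the map $\psi$ preserves degrees, and $\star$ is graded.

Finally, $\Delta_{w_0}=\Delta_{w_0s_{\alpha_i}}\Delta_i$, and
$\Delta_i(g\,\Delta_if)=(\Delta_ig)(\Delta_if)$ is symmetric in $f$ and $g$.
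By (d), $\Delta_i$ is self-adjoint on $\cH[q]$, so the adjoint of $\Delta_w$
is $\Delta_{w^{-1}}$. Consequently the $\Delta_{s_\alpha}$ are self-adjoint,
and so are the $\Lambda_i$ and all polynomials in these commuting operators.
If $y=[\psi(f)]$, then $\star$-multiplication by $y$ is induced by
$\widehat f$. This proves the Frobenius property. \hfill$\square$

\medskip
We turn to the Toda lattice. In the variables $\lambda_i=r_i$ and
$q_i=-e^{2t_i}/g_{ii}$, the Hamiltonian becomes
$$E=\sum_{i,j}g_{ij}\lambda_i\lambda_j-\sum_ig_{ii}q_i .$$
Up to a nonzero constant factor, its Hamiltonian vector field is the
derivation $X$ of $S[q]$ given by
$$X\lambda_k=g_{kk}q_k,\qquad Xq_k=2q_k\sum_ig_{ik}\lambda_i .$$
The polynomial integrals of motion are thus the elements of $\ker X$.

\begin{proposition}\label{integrals}
For $u\in S^W$, the polynomial $\psi^{-1}(u)$ is the only $F\in S[q]$ with
$XF=0$ and $F|_{q=0}=u$.
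\end{proposition}

\begin{proof}
Only simple roots contribute when (\ref{Lambda}) is applied to a linear form,
so $\psi(\lambda_i\lambda_j)=\lambda_i\lambda_j+\delta_{ij}q_i$. Hence
$\psi(E)=\sum g_{ij}\lambda_i\lambda_j$, which is the $W$-invariant polynomial
$x\mapsto\langle x,x\rangle$. By (\ref{central}) we have the operator identity
\begin{equation}\label{quadratic}
\sum_{i,j}g_{ij}\Lambda_i\Lambda_j=\sum_{i,j}g_{ij}\lambda_i\lambda_j+\sum_ig_{ii}q_i .
\end{equation}
Put $\partial_j=q_j\,\partial/\partial q_j$, and consider the $S^W$-linear
operator
$$T=\sum_{i,j}g_{ij}(\Lambda_i\partial_j+\partial_j\Lambda_i).$$
It is clear from (\ref{Lambda}) that
$[\partial_j,\Lambda_k]=[\partial_k,\Lambda_j]$. Using Lemma \ref{commute} and
(\ref{quadratic}), we find
\begin{align*}
[T,\Lambda_k]&=\sum_{i,j}g_{ij}\bigl(\Lambda_i[\partial_k,\Lambda_j]
+[\partial_k,\Lambda_j]\Lambda_i\bigr)
=\Bigl[\partial_k,\sum_{i,j}g_{ij}\Lambda_i\Lambda_j\Bigr]=g_{kk}q_k,\\
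[T,q_k]&=2q_k\sum_ig_{ik}\Lambda_i .
\end{align*}
By the Leibniz rule, $[T,\widehat f\,]=\widehat{Xf}$ for all $f\in S[q]$.
Take $F=\psi^{-1}(u)$. By (\ref{central}), $\widehat F$ is multiplication by
$u$, so it commutes with $T$. Thus $\psi(XF)=0$, that is, $XF=0$. Also
$F|_{q=0}=u$, because $\psi$ is the identity modulo $q_1,\ldots,q_l$.

The difference $D$ of two solutions satisfies $XD=0$ and $D|_{q=0}=0$. Suppose
that $D\ne0$, and choose a nonzero term $q^dD_d$ of $D$, where $D_d\in S$,
with $\h(d)$ minimal. The coefficient of $q^d$ in $XD$ is
$2\bigl(\sum g_{ij}\lambda_id_j\bigr)D_d$. It is nonzero, since $d\ne0$ and $S$
is a domain. This is a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{toda}.} By Proposition \ref{integrals},
$F_k(\{\lambda_i\},\{-g_{ii}q_i\})=\psi^{-1}(u_k)$. So $I_W^q$ is the ideal $J$
from the proof of Theorem \ref{main}, where the isomorphism was established.
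\hfill$\square$

\medskip
The orthogonality relations of \cite{Fo-Ge-Po} and \cite{Ma3} follow as in the
latter paper. Expand $\psi^{-1}(c_u)\psi^{-1}(c_v)$ in the basis
$\{\psi^{-1}(c_w)\}$ of $S[q]/I_W^q$. By Theorem \ref{toda} and the Frobenius
property, the coefficient of $\psi^{-1}(c_{w_0})$ is
$(\sigma_u\star\sigma_v,1)=(\sigma_u,\sigma_v)=\delta_{u,w_0v}$.

\section{Commutativity of Peterson's operators}

\noindent{\it Proof of Lemma \ref{inequality}.} The positive roots add up to
$2\sum\lambda_i$, so
$2\h(\alpha^\vee)=\sum_{\gamma\in\Phi^+}\gamma(\alpha^\vee)$. The positive
roots $\gamma$ with $s_\alpha\gamma>0$ contribute zero in total, since
$s_\alpha$ permutes them and changes the sign of $\gamma(\alpha^\vee)$. Each of
the other $\ell(s_\alpha)$ positive roots contributes at least $1$, and one of
them, $\alpha$ itself, contributes $2$. \hfill$\square$

\medskip
From now on the letters $a,b$ denote positive coroots, and we write
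$s_a=s_\alpha$ when $a=\alpha^\vee$. Lemma \ref{inequality} and fact (a) give
\begin{align}
\ell(s_as_b)&\le\ell(s_a)+\ell(s_b)\le2\h(a+b)-2,\label{boundA}\\
\ell(s_as_b)&\le\ell(s_a)-1\le2\h(a)-2\qquad\text{if } s_ab<0.\label{boundB}
\end{align}
All the cancellation is contained in the following lemma.

\begin{lemma}\label{signs}
Let $w\in W$, and let $d$ be an element of the coroot lattice such that
$\ell(w)=2\h(d)-2$. Call a pair $(a,b)$ {\rm active} if $s_as_b=w$ and one of
the following holds:
$$\mathrm{(A)}\quad d=a+b;\qquad\qquad
\mathrm{(B)}\quad d=a\ \text{ and }\ s_ab<0 .$$
Then, for any alternating bilinear form $\omega$ on $\ft$, the sum of
$\omega(a,b)$ over the active pairs is zero.
\end{lemma}

\begin{proof}
Let $P$ be the finite set of pairs $(a,b)$ with
$$s_as_b=w,\qquad d\in\bZ a+\bZ b,\qquad\omega(a,b)\ne0 .$$
It contains every active pair that contributes to the sum. Consider the
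Hurwitz move
$$(a,b)\mapsto(b,\pm s_ba),$$
with the sign that makes the second entry positive. It is injective and
preserves the product of the two reflections. As $s_ba\in a+\bZ b$, it also
preserves $\bZ a+\bZ b$ and $|\omega(a,b)|$. So it permutes $P$, and it
suffices to sum over the active pairs in one cycle. Write this cycle as
$(a_k,a_{k+1})$, $k\in\bZ/N\bZ$, let $M$ be the common value of
$|\omega(a_k,a_{k+1})|$, and put
$$f_k=\omega(a_k,d).$$

Fix $k$, and write $(a,b)=(a_k,a_{k+1})$ and $d=ma+nb$ with $m,n\in\bZ$. Then
\begin{equation}\label{fk}
f_k=n\,\omega(a,b),\qquad f_{k+1}=-m\,\omega(a,b).
\end{equation}
Since $\h(d)>0$, at least one of $m,n$ is positive. In particular, two
consecutive terms of the sequence $(f_k)$ cannot both vanish.

\smallskip
{\it Claim 1. Condition {\rm(A)} holds if and only if $f_kf_{k+1}<0$.}

By (\ref{fk}), the inequality says that $m$ and $n$ are both positive. But
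$\h(d)\le\h(a+b)$ by (\ref{boundA}), so this happens exactly when $m=n=1$.

\smallskip
{\it Claim 2. Condition {\rm(B)} holds if and only if $f_k=0$ and
$f_{k-1}f_{k+1}<0$.}

Either side implies $n=0$, so we may assume $d=ma$ with $m\ge1$. By the
definition of the move, $a_{k-1}=\varepsilon\,s_ab$, where $\varepsilon=\pm1$
is the sign of the coroot $s_ab$. As $s_ab\in b+\bZ a$, we get
$f_{k-1}=\varepsilon f_{k+1}\ne0$. Hence $f_{k-1}f_{k+1}<0$ if and only if
$s_ab<0$. In that case $\h(d)\le\h(a)$ by (\ref{boundB}), so $m=1$.

\smallskip
By the two claims, the active pairs of the cycle correspond bijectively to the
sign changes of the cyclic sequence $(f_k)$, zeros being skipped. The pair
$(a_k,a_{k+1})$ corresponds to the change that ends at $f_{k+1}$. For an active
pair $m=1$, so $\omega(a_k,a_{k+1})=-f_{k+1}$ by (\ref{fk}). Thus a change from
positive to negative contributes $M$, and a change from negative to positive
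contributes $-M$. A cyclic sequence has equally many changes of the two kinds.
\end{proof}

Geometrically, the $a_k$ are the vertices of a closed plane polygon, and the
active pairs are its crossings with the line $\bR d$. The crossing is inside
an edge in case (A), and at a vertex in case (B).

\medskip
\noindent{\it Proof of Lemma \ref{commute}.} Put
$\omega(x,y)=\lambda_i(x)\lambda_j(y)-\lambda_j(x)\lambda_i(y)$, and let
$\tilde R$ be the set of coroots of the roots in $\tilde\Phi^+$. By
(\ref{Lambda}),
\begin{align*}
[\Lambda_i,\Lambda_j]={}&\sum_{a,b\in\tilde R}\omega(a,b)\,q^{a+b}\Delta_{s_a}\Delta_{s_b}\\
&+\sum_{a\in\tilde R}q^a\bigl(\lambda_i(a)[\Delta_{s_a},\lambda_j]
-\lambda_j(a)[\Delta_{s_a},\lambda_i]\bigr).
\end{align*}
For $a=\alpha^\vee$, formula (\ref{leibniz}) reads
$$[\Delta_{s_a},\mu]=-\mu(a)\,\alpha\,\Delta_{s_a}
+\sum_{b:\ \ell(s_as_b)=\ell(s_a)-1}\mu(b)\,\Delta_{s_as_b}.$$
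When we substitute this, the terms containing $\alpha\Delta_{s_a}$ cancel.
Using also fact (b), we obtain
\begin{align*}
[\Lambda_i,\Lambda_j]={}&
\sum_{\substack{a,b\in\tilde R\\ \ell(s_as_b)=\ell(s_a)+\ell(s_b)}}
\omega(a,b)\,q^{a+b}\Delta_{s_as_b}\\
&+\sum_{\substack{a\in\tilde R,\ b>0\\ \ell(s_as_b)=\ell(s_a)-1}}
\omega(a,b)\,q^{a}\Delta_{s_as_b}.
\end{align*}
The first sum runs over exactly those pairs of positive coroots for which
equality holds throughout (\ref{boundA}). The second runs over exactly those
for which $s_ab<0$ and equality holds throughout (\ref{boundB}). So every term
is a multiple of some $q^d\Delta_w$ with $\ell(w)=2\h(d)-2$, and the total
coefficient of such a $q^d\Delta_w$ is the sum of $\omega(a,b)$ over the pairs
that are active for $w$ and $d$. It vanishes by Lemma \ref{signs}.
\hfill$\square$

\medskip
{\bf Example.} In type $G_2$, let $a,b$ be the simple coroots, with
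$s_ab=3a+b$, and normalize $\omega(a,b)=1$. For $w=s_as_b$ and $d=a+b$, the
cycle through $(a,b)$ is
$$\begin{array}{c|cccccc}
a_k&a&b&a+b&3a+2b&2a+b&3a+b\\ \hline
f_k&1&-1&0&1&1&2
\end{array}$$
Its two sign changes are the active pairs $(a,b)$ and $(a+b,3a+2b)$, which
contribute $1$ and $-1$.

\end{document}
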